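\documentclass[aps,twocolumn,prd,nofootinbib]{revtex4-2}

\usepackage{mathtools,amssymb,slashed}
\usepackage{hyperref}
\usepackage[nameinlink]{cleveref}

\newcommand{\imag}{\text{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Finite spectral flows without counter terms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lorentz invariant spectral flows have so far relied on the Callan-Symanzik cutoff, whose divergent loops must be renormalised at every RG step. No regulator was known that is Lorentz invariant, causal and leads to finite flows. We construct one in closed form. It preserves reflection positivity, and its scale derivative decays exponentially. The flow needs no counter term action, and it is finite in every dimension and every truncation with polynomially bounded vertices. The regulator itself has a scale-independent ultraviolet tail. We prove that a regulator without a tail cannot be causal for all masses, even if negative spectral weights are admitted. A flowing mass renormalisation is implemented by the trajectory of two regulator parameters. For the $\phi^4$ theory in $2\leq d\leq4$ we prove to all loop orders that the flow ends in the local renormalised theory, and in $d=3$ we confirm this non-perturbatively at large $N$. We also obtain a chirally symmetric spectral regulator for fermions.
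\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:Intro}

Resonances, decay rates and scattering amplitudes are encoded in correlation functions at timelike momenta. The functional renormalisation group (fRG) \cite{Wetterich} gives non-perturbative access to them if the regulator respects their analytic structure. The spectral fRG of Braun \textit{et al.}~\cite{Braun} achieves this with the Callan-Symanzik (CS) regulator, a plain mass term \cite{Symanzik}. It has been applied to scalar theories, low-energy QCD and quantum gravity, see e.g.\ \cite{Horak,Kockler,Fehre,Kher,Assant}.

The CS loop diverges. In \cite{Braun} it is defined as a limit of finite flows that violate either Lorentz invariance or causality, and this limit leaves behind a flowing counter term action. A recent alternative differentiates the loop until it converges, and trades the counter terms for integration constants \cite{Floerchinger26}. Both constructions work around a problem posed in \cite{Braun}, building on \cite{Floerchinger11}: find a regulator that is Lorentz invariant, causal and renders the flow finite. Roth and von Smekal showed that a decaying infrared regulator cannot have a positive spectral density \cite{Roth}. The problem has remained open \cite{Kher}, and the CS regulator is currently regarded as the only Lorentz invariant causal choice \cite{Assant,Floerchinger26}.

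In the present work we solve this problem. Finiteness of the flow requires only the decay of the scale derivative of the regulator. The regulator itself may have a scale-independent ultraviolet (UV) tail, and it can still vanish at the end of the flow if the onset of the tail moves to infinity. We realise this with a free field in a slab of an extra dimension. The resulting flow, \labelcref{eq:MainFlow}, has all three properties at every RG step, with no subtractions. The CS regulator is a limiting case.

In \Cref{sec:fRG} we state the requirements and prove that decaying regulators cannot meet them. In \Cref{sec:Flows} we construct the regulator, the flow and its flowing renormalisation. In \Cref{sec:Spectral} we establish the spectral representation and the finiteness of all flow diagrams at complex momenta. Scalar and Yukawa theories are treated in \Cref{sec:AtWork}, and we conclude in \Cref{sec:Conclusion}. The all-order proof of the local limit is given in \Cref{app:Limit}.

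%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Functional renormalisation group}
\label{sec:fRG}

In \Cref{sec:Requirements} we recall the flow equation and the three properties of interest. In \Cref{sec:NoGo} we identify the standard regulator condition that has to be given up.

\subsection{fRG flow and requirements on the regulator}
\label{sec:Requirements}

We consider a real scalar field in $d$ Euclidean dimensions with a local action $S[\phi]$ and a canonical kinetic term. Adding the cutoff term $\Delta S=\frac12\int_p\phi(-p)R_k(p)\phi(p)$, with $\int_p=\int d^dp/(2\pi)^d$, leads to the flow \cite{Wetterich}
\begin{align}
\partial_t\Gamma_k[\phi]=\frac12\,\textrm{Tr}\,G_k[\phi]\,\partial_tR_k\,,\quad G_k=\frac{1}{\Gamma_k^{(2)}+R_k}\,,
\label{eq:Wetterich}
\end{align}
where $t=\log(k/k_\textrm{ref})$. At fixed momentum, $R_k$ has to diverge for $k\to\infty$ and to vanish for $k\to0$. We write $p=\sqrt{p^2}$, so that the $p^2$-plane cut along the timelike axis is the half-plane $\re p>0$. The three properties of \cite{Braun} are:
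\begin{enumerate}
\item \textbf{Lorentz invariance:} $R_k$ depends only on $p^2$.
\item \textbf{Causality:} $G_k$ has a spectral representation. In particular, it is holomorphic for $\re p>0$.
\item \textbf{Finiteness:} the loops in \labelcref{eq:Wetterich} and in all its field derivatives converge.
\end{enumerate}
Usually the third property is enforced by demanding $R_k(p)\to0$ sufficiently fast for $p\to\infty$.

\subsection{Obstruction for decaying regulators}
\label{sec:NoGo}

In a constant background the classical propagator, and that of the local potential approximation (LPA), reads
\begin{align}
G_m(p)=\frac{1}{p^2+m^2+R(p)}\,.
\label{eq:Gm}
\end{align}
Here $m^2=V^{(2)}(\phi)$ ranges over a half-line as the background is varied. Suppose that $R(p)$ is real for $p>0$ and tends to zero for $p\to\infty$. Suppose also that $G_m$ is holomorphic in $\re p>0$ for all $m^2>m_*^2\geq0$. We show that
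\begin{align}
R(p)\leq\frac{m_*^4}{4p^2}\,,\qquad\textrm{and}\quad R\equiv0\quad\textrm{if}\quad m_*=0\,.
\label{eq:NoGo}
\end{align}
No positivity of any spectral function is assumed.

The function $P=p^2+m_*^2+R$ differs from $1/G_m$ by a constant, so it is meromorphic in $\re p>0$. It takes no negative value, as this would be a pole of some $G_m$. Being non-constant, $P$ has an open image in the Riemann sphere. Hence it also omits $0$ and $\infty$. The principal root $\Omega=\sqrt{P}$ is therefore holomorphic, has a positive real part, and is real for $p>0$. By the Herglotz representation \cite{SSV}, such a function has the form
\begin{align}
\Omega(p)=\beta\,p+\frac{h(p)}{p}\,,\quad h(p)=\int_{0}^\infty d\tau(s)\,\frac{p^2}{p^2+s}\,,
\end{align}
with a non-negative measure $\tau$. Here $\beta=\lim_{p\to\infty}\Omega/p=1$, and squaring gives
\begin{align}
m_*^2+R(p)=2h(p)+\frac{h(p)^2}{p^2}\,.
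\label{eq:hRelation}
\end{align}
For $p>0$ the function $h$ is non-negative and non-decreasing. The limit $p\to\infty$ of \labelcref{eq:hRelation} thus implies $0\leq h\leq m_*^2/2$, which proves \labelcref{eq:NoGo}. The bound is sharp, as it is attained for constant $h$.

This argument is a version of the boundary Schwarz lemma \cite{BurnsKrantz}. As \labelcref{eq:NoGo} does not involve $k$, a decaying causal regulator cannot diverge for $k\to\infty$. This also excludes the regulators with indefinite spectral densities left open in \cite{Roth}. It does not concern regulators tailored to one interacting propagator in one background.

Thus $\partial_tR_k$ has to decay while $R_k=\int_0^k(dk'/k')\,\partial_{t'}R_{k'}$ does not. This is possible only if the momentum range of $\partial_tR_k$ grows without bound for $k\to0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Functional flows with a causal regulator}
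\label{sec:Flows}

In \Cref{sec:Slab} we construct a two-parameter family of regulators. Its flow is derived in \Cref{sec:FiniteFlow}, and the renormalisation condition is implemented in \Cref{sec:FlowingRen}. The results are collected in \Cref{sec:Wrapup}.

\subsection{The slab regulator}
\label{sec:Slab}

We attach a free field $\chi(x,y)$ with $0\leq y\leq1/\Lambda$ to the theory by the condition $\chi(x,0)=\phi(x)$. Its action is
\begin{align}\nonumber
\Delta S=\frac c2\int_x\Biggl\{&\int_0^{1/\Lambda}dy\,\Bigl[(\partial_\mu\chi)^2+(\partial_y\chi)^2\Bigr]\\
&+\frac{\theta\Lambda}{1-\theta}\,\chi(x,1/\Lambda)^2\Biggr\}\,.
\label{eq:SlabAction}
\end{align}
The mass scale $c>0$ is held fixed. We allow all $\theta\leq1$, where $\theta=1$ stands for a Dirichlet condition. The last term is a CS mass placed at a distance $1/\Lambda$ from the interactions, and this distance will make the flow finite.

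The link between such extensions and functions with positive spectral densities is Krein's theory of strings, see \cite{Kwasnicki}. Moving boundaries are familiar from the holographic RG \cite{Heemskerk,Sathiapalan}. We derive the properties needed here directly.

We use the notation $v=p/\Lambda$ and $\kappa=c\Lambda\theta$, and define
\begin{align}\nonumber
D&=(1-\theta)\cosh v+\theta\,\frac{\sinh v}{v}\,,\\
B&=\theta\cosh v+(1-\theta)\,v\sinh v\,.
\label{eq:DB}
\end{align}
The equation of motion of $\chi$ and its boundary conditions are solved by $\chi(p,y)=u(y)\phi(p)$ with
\begin{align}
u=\frac1D\Bigl[(1-\theta)\cosh(v-py)+\frac\theta v\sinh(v-py)\Bigr]\,.
\end{align}
Integrating out $\chi$ leaves the regulator $R=-c\,u'(0)$, that is
\begin{align}
R_{\kappa,\Lambda}(p)=c\Lambda\,\frac BD\,,\qquad\theta=\frac{\kappa}{c\Lambda}\leq1\,.
\label{eq:Regulator}
\end{align}
It is meromorphic in $p^2$, and $R(0)=\kappa$. It can also be written as
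\begin{align}
R=c\,p+c\Lambda\,e^{-v}\,\frac{\theta-(1-\theta)v}{D}\,,
\label{eq:Tail}
\end{align}
so its UV tail $c\,p$ depends on neither $\kappa$ nor $\Lambda$.

We first bound $D$. The partial fraction series of $\coth v$ gives
\begin{align}
\frac{D}{\sinh v}=\frac1v+(1-\theta)\sum_{n\geq1}\frac{2v}{v^2+\pi^2n^2}\,.
\end{align}
For $\re v>0$ all terms have a non-negative real part. The modulus of the sum is hence at least $\re(1/v)$. With $|\sinh v|\geq\sinh(\re v)$ we find
\begin{align}
|D|\geq\cos^2(\arg p)\;\frac{\sinh(\re v)}{\re v}\,,\qquad\re p>0\,,
\label{eq:DBound}
\end{align}
for all $\theta\leq1$. As $D(0)=1$, all poles of $R$ lie at timelike momenta $p^2=-s_n<0$.

Next we multiply $u''=p^2u$ by $u^*$ and integrate over the slab,
\begin{align}
\frac Rc=\int_0^{1/\Lambda}\!dy\,\Bigl(|u'|^2+p^2|u|^2\Bigr)+\frac{\theta(1-\theta)\Lambda}{|D|^2}\,.
\end{align}
Thus $\im R>0$ for $\im p^2>0$. Since $R/p^2\to0$ for $p\to\infty$, the Herglotz representation takes the form
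\begin{align}
R_{\kappa,\Lambda}(p)=\kappa+\sum_{n\geq1}g_n^2\,\frac{p^2}{p^2+s_n}\,,\qquad g_n^2>0\,.
\label{eq:RSpectral}
\end{align}
The regulator therefore belongs to the class of positive heat-bath regulators of \cite{Roth}. By \labelcref{eq:RSpectral} it is increasing and concave in $p^2$. Its slope at the origin follows from expanding \labelcref{eq:DB}, and we obtain for Euclidean momenta
\begin{align}
0\leq R_{\kappa,\Lambda}(p)-\kappa\leq\frac c\Lambda\Bigl(1-\theta+\frac{\theta^2}{3}\Bigr)\,p^2\,.
\label{eq:RBound}
\end{align}
In particular, $\Lambda\to\infty$ at fixed $\kappa=k^2$ gives the CS regulator.

\subsection{Finite flow equation}
\label{sec:FiniteFlow}

Differentiating \labelcref{eq:DB} and using $\cosh^2v-\sinh^2v=1$ yields, for $r(v,\theta)=B/D$,
\begin{align}
\partial_\theta r=\frac1{D^2}\,,\qquad r-v\,\partial_vr=\frac{\theta-(1-\theta)^2v^2}{D^2}\,.
\end{align}
We have $\partial_\kappa R=\partial_\theta r$ and $\partial_\Lambda R=c\,(r-v\partial_vr-\theta\partial_\theta r)$, and hence
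\begin{align}
\partial_\kappa R=\frac1{D^2}\,,\qquad\partial_\Lambda R=-c\,(1-\theta)^2\,\frac{v^2}{D^2}\,.
\label{eq:dR}
\end{align}
As in \cite{Braun}, we let the infrared and the ultraviolet parameter flow together. For any trajectory $\kappa(k),\Lambda(k)$ with $\theta\leq1$, \labelcref{eq:Wetterich} becomes
\begin{align}
\partial_t\Gamma_k[\phi]=\frac12\,\textrm{Tr}\,G_k[\phi]\;\frac{\dot\kappa-c\,(1-\theta)^2\,v^2\,\dot\Lambda}{D^2}\,,
\label{eq:MainFlow}
\end{align}
where the dot denotes $\partial_t$. This is our main result. It is exact and has no counter term action. By \labelcref{eq:DBound} the insertion decays like $e^{-2\re p/\Lambda}$, up to powers, along every ray in the right half-plane.

An explicit one-parameter regulator $R_k$ is given by
\begin{align}
\kappa=k^2\,,\qquad\Lambda(k)=\max\Bigl(\frac{k^2}{c}\,,\,\frac{c^2}{k}\Bigr)\,,
\label{eq:Trajectory}
\end{align}
for which $\theta=\min(1,k^3/c^3)$. \Cref{eq:RBound,eq:dR} give
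\begin{align}\nonumber
&k^2\leq R_k(p)\leq k^2+\frac kc\,p^2\,,\\
&\partial_tR_k=\frac{2k^2+(k/c)(1-\theta)^2\,p^2}{D^2}>0\,.
\label{eq:Rk}
\end{align}
Hence $R_k$ increases monotonically from zero to infinity. The kink of $\Lambda(k)$ lies at $\theta=1$ and drops out, so $\partial_tR_k$ is continuous in $k$. This regulator is Lorentz invariant, and in \Cref{sec:Spectral} we verify the other two properties.

\subsection{Flowing renormalisation condition}
\label{sec:FlowingRen}

The tail $c\,p$ shifts the mass. This shift is contained in the initial effective action, and it is undone as $\Lambda\to\infty$. For $d\geq3$ the change is unbounded, so the mass would run away along \labelcref{eq:Trajectory}. We therefore determine $\kappa(k)$ from a flowing renormalisation condition in the sense of \cite{Braun},
\begin{align}
G_k^{-1}(p=0)=M_k^2\,,
\label{eq:RGCondition}
\end{align}
with a prescribed function $M_k$. We restrict ourselves to the symmetric phase. By \labelcref{eq:Wetterich}, a variation $\delta R=f$ changes the left hand side by
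\begin{align}
T[f]=f(0)-\frac12\int_q\Gamma_k^{(4)}(0,0,q,-q)\,G_k(q)^2f(q)\,.
\label{eq:T}
\end{align}
Hence \labelcref{eq:RGCondition} is preserved if
\begin{align}
\dot\kappa=\frac{\partial_tM_k^2+c\,(1-\theta)^2\,\dot\Lambda\;T[v^2/D^2]}{T[1/D^2]}\,.
\label{eq:kappaFlow}
\end{align}
All integrals converge separately, and $\kappa$ may become negative. The sign of the denominator is discussed in \Cref{sec:Scalar}.

A convenient flow has two stages. First $\kappa$ is lowered at fixed $\Lambda$ until the mass has its physical value $M$. Then $\Lambda$ is sent to infinity at fixed $M$. In the second stage \labelcref{eq:kappaFlow} reads
\begin{align}
\frac{d\kappa}{d\Lambda}=c\,(1-\theta)^2\,\frac{T[v^2/D^2]}{T[1/D^2]}\,.
\label{eq:kappaLambda}
\end{align}

This flow ends in the local theory. To state this precisely, consider the $\phi^4$ theory in $2\leq d\leq4$, with the bare coupling and bare wave function of the local renormalised theory of mass $M>0$. Start the second stage at $\Lambda\gg c,M$ and $|\theta|\leq1/4$. Then the $l$-loop connected $n$-point functions obey
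\begin{align}
\Bigl|W^{(n)}_l-W^{(n)}_{l,\textrm{local}}\Bigr|\leq K\,\frac c\Lambda\Bigl(\frac\Lambda M\Bigr)^{\delta}\,,
\label{eq:LocalLimit}
\end{align}
for all $l$, $n$ and $\delta>0$, and for Euclidean momenta in any bounded set. The constant $K$ depends neither on $\Lambda$ nor on the UV cutoff used to define the bare theory. The proof is given in \Cref{app:Limit}. It also shows that for $\theta=1$ and $M^2\sim\kappa\gg c^2$ the initial correlation functions approach those of a heavy local theory, as in the CS flow.

\subsection{Wrap-up}
\label{sec:Wrapup}

In \cite{Braun}, Lorentz invariance and causality hold together only for $\Lambda\to\infty$. This limit has to be taken at every $k$, and it produces the counter term action. In \labelcref{eq:MainFlow} they hold at each finite $\Lambda$. The limit $\Lambda\to\infty$ is then only the end point of one finite flow with a fixed bare action.

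There is a price. The regulator contains the additional scale $c$, and the flow does not integrate out momentum shells in descending order. Moreover, the mass divergence of the theory reappears as the growth of $|\kappa|$ at the end of the flow. By \Cref{sec:NoGo}, neither the tail nor the growth of $\Lambda$ can be avoided for a canonical kinetic term.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spectral properties of the flow}
\label{sec:Spectral}

In \Cref{sec:KL} we show that the regularised propagator has a positive spectral representation. In \Cref{sec:Diagrams} we show that the flow diagrams are finite and inherit its analyticity.

\subsection{Spectral representation}
\label{sec:KL}

We begin with the exact theory. By \labelcref{eq:RSpectral}, the cutoff term results from integrating out real fields $\xi_n$ with the local action
\begin{align}
\frac12\int_x\Bigl\{\kappa\,\phi^2+\sum_n\Bigl[(\partial_\mu\xi_n)^2+\bigl(\sqrt{s_n}\,\xi_n-g_n\phi\bigr)^2\Bigr]\Bigr\}\,.
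\label{eq:Bath}
\end{align}
Put $S[\phi]$, \labelcref{eq:Bath} and a constant source on a finite periodic lattice, and keep finitely many $\xi_n$. We assume a potential that grows faster than $\phi^2$. The action consists of on-site terms and ferromagnetic nearest-neighbour couplings, so the measure is reflection positive \cite{FILS,GlimmJaffe}. This property survives the integration over the $\xi_n$ and all limits of correlation functions.

Consequently, whenever the theory has a Euclidean invariant continuum limit, its propagator has a K\"all\'en-Lehmann representation,
\begin{align}
G_k(p)=\int_0^\infty\frac{d\rho_k(s)}{p^2+s}\,,\qquad d\rho_k\geq0\,.
\label{eq:KL}
\end{align}
This holds for all couplings, constant sources and cutoff scales. The existence of the continuum limit is the same assumption as for the CS regulator.

For truncations we use the following result \cite[Chapters~6 and~7]{SSV}. Let $F$ be holomorphic in the cut $p^2$-plane and positive for $p^2>0$, with $\im F\geq0$ for $\im p^2>0$ and $F\to\infty$ for $p^2\to\infty$. Then $1/F$ has the form \labelcref{eq:KL}. By \labelcref{eq:RSpectral} this applies to $F=\Gamma_k^{(2)}+R$, provided that $\Gamma_k^{(2)}$ has the same analyticity and sign of the imaginary part, and $\Gamma^{(2)}_k(0)+\kappa>0$. In other words, a self-energy with a positive spectral function never leads to complex poles. In particular, \labelcref{eq:Gm} has a positive spectral representation for all $m^2>-\kappa$.

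\subsection{Finiteness and analyticity of the diagrams}
\label{sec:Diagrams}

Every diagram obtained from \labelcref{eq:MainFlow} in a constant background has the form
\begin{align}
\textrm{Diag}(\mathbf p)=\int_q\partial_tR(q)\;\mathcal F(q,\mathbf p)\,,
\label{eq:Diag}
\end{align}
where $\mathbf p=(p_1,\dots,p_n)$ and $\mathcal F$ is a product of propagators and vertices. By \labelcref{eq:DBound} it converges absolutely whenever $\mathcal F$ is polynomially bounded. This holds in any dimension and does not rely on perturbative renormalisability. It includes the vacuum diagram.

For the continuation, we call a function $F(\mathbf p)$ \textit{admissible} if $F(\zeta\mathbf p)$ extends holomorphically from $\zeta>0$ to $\re\zeta>0$, with
\begin{align}
|F(\zeta\mathbf p)|\leq K\,\frac{(1+|\zeta||\mathbf p|)^j}{\cos^j\alpha}\,,\qquad\alpha=\arg\zeta\,,
\label{eq:Admissible}
\end{align}
for some $K$ and $j$. For a two-point function this is holomorphy in $\re p>0$, together with a bound that guarantees distributional boundary values on the timelike axis.

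Polynomials are admissible, and so are products of admissible functions. A propagator \labelcref{eq:KL} with $G_k(0)<\infty$ is admissible, because $|\zeta^2p^2+s|\geq s\cos\alpha$. The same holds for indefinite spectral functions with $\int|d\rho_k|/s<\infty$.

If $\mathcal F$ is admissible, then so is the diagram. Indeed, for $\zeta>0$ a rescaling of the loop momentum gives
\begin{align}
\textrm{Diag}(\zeta\mathbf p)=\zeta^d\int_q\partial_tR(\zeta q)\;\mathcal F(\zeta q,\zeta\mathbf p)\,.
\end{align}
By \labelcref{eq:DBound} the right hand side converges locally uniformly in $\re\zeta>0$, so it is holomorphic there. Substituting $q\to q/(|\zeta|\cos\alpha)$ in the integral of the modulus yields \labelcref{eq:Admissible} with a larger $j$. Hence the right hand side of the flow creates no singularities of the two-point function off the timelike axis.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
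\section{Finite spectral flows at work}
\label{sec:AtWork}

In \Cref{sec:Scalar} we discuss the flowing renormalisation in scalar theories, including an exactly solvable case. In \Cref{sec:Yukawa} we extend the regulator to fermions.

\subsection{Scalar theories}
\label{sec:Scalar}

For the interaction $\lambda\phi^4/4!$ the denominator in \labelcref{eq:kappaFlow} is $1+O(\lambda)$. On the finite lattice of \Cref{sec:KL} it is positive for all couplings. To see this, note that $D$ is entire of order $1/2$ in $p^2$, so that $1/D^2=\prod_n(1+p^2/s_n)^{-2}$. Its kernel $f(x-x')$ is therefore non-negative, with a positive diagonal. Furthermore,
\begin{align}
G(0)^2\,T[f]=\frac12\sum_{x,x',z}f(x-x')\,\langle\phi_x\phi_{x'};\phi_0\phi_z\rangle\,,
\end{align}
where the semicolon denotes the covariance. By \labelcref{eq:RSpectral} the regulator is ferromagnetic. Griffiths' second inequality \cite{GlimmJaffe} then states that every covariance in this sum is non-negative. The term with coinciding points is positive.

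At one loop in $d=4$, and for $\Lambda\gg M$, \labelcref{eq:kappaLambda} reads
\begin{align}
\frac{d\kappa}{d\Lambda}=-\frac{c\,\lambda}{16\pi^2}\int_0^\infty\frac{v\,dv}{\cosh^2v}=-\frac{c\,\lambda\log2}{16\pi^2}\,.
\end{align}
At this order the mass renormalisation amounts to the small boundary parameter $\theta\to-\lambda\log2/(16\pi^2)$.

In LPA the flow is
\begin{align}
\partial_tV^{(1)}_k=-\frac12\,V_k^{(3)}\int_q\frac{\partial_tR(q)}{\bigl[q^2+R(q)+V_k^{(2)}\bigr]^2}\,.
\label{eq:LPA}
\end{align}
For $\partial_tR>0$ this is a forward diffusion equation towards the infrared, at all field values. This covers both stages of \Cref{sec:FlowingRen} as long as $V_k^{(4)}(0)$ and $T[1/D^2]$ are positive, since then $\kappa$ decreases while $\Lambda$ grows. In the renormalised CS flow in $d=4$, the integral in \labelcref{eq:LPA} is replaced by a logarithm of $k^2+V_k^{(2)}$ \cite[Appendix~A]{Braun}. That coefficient changes sign at large fields.

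As a non-perturbative test of the local limit we take the $O(N)$ model in $d=3$ with the interaction $\bar\lambda(\phi^2)^2/(4N)$, for $N\to\infty$. We write $\Delta=R-\kappa$ and $\varphi^2=\phi^2/N$. The transverse propagator is $1/(q^2+\mathcal M^2+\Delta)$, where $\mathcal M(\varphi)$ solves the gap equation
\begin{align}
\mathcal M^2=\kappa+m_0^2+\bar\lambda\,\Bigl(\varphi^2+\int_q\frac1{q^2+\mathcal M^2+\Delta}\Bigr)\,.
\label{eq:Gap}
\end{align}
We start the second stage at $\kappa=0$ and $\Lambda=\Lambda_i$, where $\Delta_i=c\,q\tanh(q/\Lambda_i)$. At fixed bare mass $m_0$, and with $E^2=q^2+M^2$, the condition $\mathcal M(0)=M$ is equivalent to
\begin{align}
H(\kappa,\Lambda)\equiv\kappa+\bar\lambda\int_q\Bigl[\frac1{E^2+\Delta}-\frac1{E^2+\Delta_i}\Bigr]=0\,.
\end{align}
The integral converges by \labelcref{eq:Tail}. Since $\partial_\kappa\Delta=D^{-2}-1\leq0$, we have $\partial_\kappa H\geq1$. Moreover, for $\Lambda\geq\Lambda_i$,
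\begin{align}
0\leq H(0,\Lambda)\leq\bar\lambda c\int_q\frac{q\,[1-\tanh(q/\Lambda)]}{E^4}\,,
\end{align}
which grows only like $\log\Lambda$. Thus there is a unique solution for every $\Lambda$. It obeys $-H(0,\Lambda)\leq\kappa\leq0$, so that $\theta\to0$, and \labelcref{eq:RBound} gives $\Delta\to0$ at each momentum. Subtracting \labelcref{eq:Gap} at $\varphi=0$ and using dominated convergence, we arrive at
\begin{align}
\varphi^2=\frac{\mathcal M^2-M^2}{\bar\lambda}+\frac{\mathcal M-M}{4\pi}\,.
\end{align}
This is the exact equation of state of the local model, for every $\bar\lambda>0$.

\subsection{Yukawa theories}
\label{sec:Yukawa}

For fermions, the CS mass term breaks chiral symmetry, while the chiral CS regulator $\imag k\,\slashed p/p$ spoils the spectral representation \cite{Braun}. Both problems are absent for
\begin{align}
R^\psi(p)=\imag\slashed p\;\frac{R_{\kappa,\Lambda}(p)}{p^2}\,,\qquad\kappa>0\,.
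\label{eq:Rpsi}
\end{align}
It is Lorentz invariant and anticommutes with $\gamma_5$, and its scale derivative decays exponentially. Its singularity at $p=0$ is compensated in the flow by the zero it induces in the propagator.

In a constant scalar background that generates the mass $m_\psi$, the classical or LPA propagator is $G_\psi=1/[\Phi(\imag\slashed p)+m_\psi]$. By \labelcref{eq:RSpectral},
\begin{align}
\Phi(\omega)=\omega-\frac\kappa\omega+\sum_{n}\frac{g_n^2}{2}\Bigl[\frac1{\sqrt{s_n}-\omega}-\frac1{\sqrt{s_n}+\omega}\Bigr]\,.
\end{align}
Each term maps the upper half-plane to itself. Hence so does $-1/(\Phi+m_\psi)$, which is meromorphic and behaves like $-1/\omega$ for $\omega\to\imag\infty$. Its Herglotz representation gives
\begin{align}
G_\psi(p)=\sum_j\frac{Z_j}{\imag\slashed p+m_j}\,,\quad Z_j>0\,,\quad\sum_jZ_j=1\,,
\end{align}
where the $m_j$ are the real solutions of $\Phi(m_j)=m_\psi$. This is a fermionic spectral representation with positive weights. It is gapped, also for $m_\psi=0$, because $\Phi$ has a pole at the origin.

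For $\Lambda\to\infty$ at fixed $\kappa=k^2$, \labelcref{eq:Rpsi} becomes $\imag\slashed p\,k^2/p^2$. This is a chirally symmetric spectral counterpart of the CS regulator, with the two masses $m_\pm=\bigl(m_\psi\pm\sqrt{m_\psi^2+4k^2}\,\bigr)/2$. For $m_\psi\neq0$ the weight of the lighter state vanishes as $k\to0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
\label{sec:Conclusion}

The regulator \labelcref{eq:Regulator} combines Lorentz invariance, causality and finiteness, and it also preserves positivity. Its flow \labelcref{eq:MainFlow} is a spectral flow without counter terms, with the flowing mass renormalisation given by \labelcref{eq:kappaFlow}. The only standard condition it gives up is the UV decay of the regulator itself, and \labelcref{eq:NoGo} shows that this is necessary. With \labelcref{eq:Rpsi} the construction extends to fermions without breaking chiral symmetry.

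Finiteness and analyticity of the diagrams hold for general admissible vertices. Convergence to the local theory has been proven here only for scalar theories: to all loop orders in $2\leq d\leq4$, and non-perturbatively at large $N$ in $d=3$. Beyond perturbation theory in $d=4$, $\Lambda$ has to stay below the Landau scale. In gauge theories and gravity the finiteness argument is unchanged, but reflection positivity is not available in covariant gauges. There, the limit $\Lambda\to\infty$ requires further renormalisation conditions and the modified Slavnov-Taylor identities, which we leave open.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The local limit to all orders}
\label{app:Limit}

We prove \labelcref{eq:LocalLimit} with the inductive method of Polchinski \cite{Polchinski}, in the form of \cite{KKS,Mueller}. We set $M=1$ and write $E^2=p^2+1$ and $\Delta=R-\kappa$. The cutoffs $\mu$ and $\Lambda_0$ below are only devices of the proof.

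\subsection{Setup}

Let $\sigma$ be smooth and non-increasing, with $\sigma(u)=1$ for $u\leq1$ and $\sigma(u)=0$ for $u\geq4$. With $\sigma_0=\sigma(4E^2/\Lambda_0^2)$ we define
\begin{align}
C=\frac{\sigma_0}{E^2+\sigma_0\Delta}\,,\qquad C_\mu=\bigl[1-\sigma(E^2/\mu^2)\bigr]\,C\,.
\end{align}
Then $C_{\Lambda_0}=0$ and $C_{1/2}=C$, and $\dot C=\partial_\mu C_\mu$ is supported on the shell $\mu\leq E\leq2\mu$. The bare interaction is
\begin{align}
\int_x\Bigl[\frac{\lambda+b}{4!}\,\phi^4+\frac z2(\partial\phi)^2+\frac a2\,\phi^2\Bigr]\,,
\end{align}
where $a,b,z$ are formal power series in $\hbar$ without constant term. The bare mass squared is $1+a-\kappa$.

The connected amputated $l$-loop functions $L_{l,n}$ with covariance $C_\mu$ obey
\begin{align}\nonumber
\partial_\mu L_{l,n}=&\,\frac12\int_q\dot C(q)\,L_{l-1,n+2}(q,-q,\mathbf p)\\
&-\frac12\sum L_{l_1,n_1}\,\dot C\,L_{l_2,n_2}\,.
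\label{eq:Polchinski}
\end{align}
The sum runs over $l_1+l_2=l$, $n_1+n_2=n+2$ and the partitions of the momenta. Only even $n$ occur, and $L_{0,2}=0$. Hence the right hand side contains only terms with smaller $l$, or with the same $l$ and smaller $n$. We use this order in all inductions. Since $G=C-C^2L_2$ at $\mu=1/2$, the mass condition is $L_{l,2}(0)=0$ at $\mu=1/2$.

We write $X\lesssim Y$ if $|X|\leq Y\,P_1(\log2\mu)\,P_2(|\mathbf p|/\mu)$. Here $P_1,P_2$ are polynomials with non-negative coefficients that do not depend on $\mu,\Lambda_0,\Lambda$ or $\theta$. A superscript $0$ marks the local theory, $\Delta=0$, with $a,b,z$ fixed by renormalisation conditions at zero momentum. The renormalisability theorem \cite{KKS,Mueller} states that
\begin{align}
\partial^wL^0_{l,n}\lesssim\mu^{4-n-|w|}\,,
\label{eq:Standard}
\end{align}
for every multi-index $w$ of momentum derivatives. Its proof uses only $\partial^w\dot C^0\lesssim\mu^{-3-|w|}$ and a shell volume of order $\mu^4$. It covers $d<4$ as well, since $\mu\geq1/2$.

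\subsection{Comparison at fixed $\theta$}

Let $\theta\in[0,1]$, or let $\theta$ be complex with $|\theta|\leq1/2$. For real $v$ we have $|D|\geq\sinh v/(2v)$ in both cases. In the second case this follows from $D=\cosh v\,[1-\theta(1-v^{-1}\tanh v)]$. Hence $1/D$ and its derivatives decay exponentially, uniformly in $\theta$.

Take $\Lambda\geq2$. For $\mu\leq\Lambda$ we use that $\Delta/(c\Lambda)$ is a smooth function of $v^2$ that vanishes at $v=0$. For $\mu\geq\Lambda$ we use \labelcref{eq:Tail}. On the shell this gives
\begin{align}
\partial^w\Delta\lesssim\frac{c\,\mu^{2-|w|}}{\max(\Lambda,\mu)}\leq\epsilon\,\mu^{2-|w|-\delta}\,,\quad\epsilon=c\,\Lambda^{\delta-1}\,,
\end{align}
for any $0<\delta\leq1/2$. We take $\Lambda$ so large that $\epsilon\leq1$ and $|\Delta|\leq E^2/2$. Then
\begin{align}
\partial^w(\dot C-\dot C^0)\lesssim\epsilon\,\mu^{-3-|w|-\delta}\,.
\label{eq:deltaC}
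\end{align}
We keep $b$ and $z$ of the local theory and fix $a$ by the mass condition. We claim that $\delta L=L-L^0$ obeys
\begin{align}
\partial^w\delta L_{l,n}\lesssim\epsilon\,\mu^{4-n-|w|-\delta}\,.
\label{eq:deltaL}
\end{align}

Assume this for all earlier terms. These then also satisfy \labelcref{eq:Standard}. Subtract the two equations \labelcref{eq:Polchinski} and write each difference of products as a telescoping sum. Every term contains one factor $\delta L$ or $\dot C-\dot C^0$, so
\begin{align}
\partial_\mu\partial^w\delta L_{l,n}\lesssim\epsilon\,\mu^{3-n-|w|-\delta}\,.
\end{align}
For $n+|w|\geq4$ the exponent is below $-1$. The boundary value at $\Lambda_0$ vanishes, because the two bare interactions differ only in $a$. Integrating downwards gives \labelcref{eq:deltaL}.

For $n=2$, $w=0$ and $p=0$, we integrate upwards from $\mu=1/2$, where $\delta L_{l,2}(0)=0$. The exponent is above $-1$, and we again find \labelcref{eq:deltaL}. The first derivatives of $\delta L_{l,2}$ vanish at $p=0$ by symmetry. Taylor's formula and the bound for $|w|=2$ then give the remaining cases $|w|\leq1$ at all momenta. This closes the induction.

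For $\theta=1$ and $\kappa=k^2\sim M^2$ we have $\epsilon\sim(c/k)^{2-\delta}$. This proves the statement on the initial condition in \Cref{sec:FlowingRen}.

\subsection{The trajectory}

It remains to control $\theta$ along the flow. Let $f$ be $1/D^2$ or $v^2/D^2$. A prime denotes the derivative under $R\to R+\tau f$ at $\tau=0$, at fixed bare action. We include $\tau f$ in the covariance, so that $C'=-C^2f$ and $L'=0$ at $\mu=\Lambda_0$.

As $f$ is a Schwartz function of $p/\Lambda$, we have $\partial^wf\lesssim(\Lambda/\mu)^\delta\mu^{-|w|}$ on the shell. Hence $\partial^w\dot C'\lesssim\Lambda^\delta\mu^{-5-|w|-\delta}$. We claim
\begin{align}
\partial^wL'_{l,n}\lesssim\Lambda^\delta\,\mu^{2-n-|w|-\delta}\,.
\label{eq:Lprime}
\end{align}
Inductively, the derivative of \labelcref{eq:Polchinski} gives $\partial_\mu\partial^wL'_{l,n}\lesssim\Lambda^\delta\mu^{1-n-|w|-\delta}$. The exponent is below $-1$ for all $n\geq2$. All terms can thus be integrated downwards from $\Lambda_0$, which proves \labelcref{eq:Lprime}. This bound is uniform in $\Lambda_0$, so it also confirms to all orders that the flow needs no counter terms.

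At $\mu=1/2$ the mass condition gives $T[f]=f(0)+\sum_{l\geq1}\hbar^lL'_{l,2}(0)$. Therefore \labelcref{eq:kappaLambda} takes the form
\begin{align}
\frac{d(\Lambda\theta)}{d\Lambda}=\sum_{l\geq1}\hbar^lF_l(\theta,\Lambda)\,.
\label{eq:thetaFlow}
\end{align}
The $F_l$ are holomorphic for $|\theta|<1/2$. As $\delta$ in \labelcref{eq:Lprime} can be taken arbitrarily small, they are $O(\Lambda^\delta)$ for every $\delta>0$. By Cauchy's estimate the same holds for their $\theta$-derivatives in $|\theta|\leq1/4$.

Write $\theta=\sum_l\hbar^l\theta_l$. At tree level $\Lambda\theta_0$ is constant, so $|\theta_0|\leq1/4$ throughout. At order $l$, the right hand side of \labelcref{eq:thetaFlow} is a polynomial in $\theta_1,\dots,\theta_{l-1}$ and in derivatives of the $F_j$ at $\theta_0$. Integrating over $\Lambda$ and dividing by $\Lambda$, we find by induction that $\theta_l=O(\Lambda^\delta)$ for every $\delta>0$.

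Finally we insert this series into $\delta L$ at $\mu=1/2$ and expand about $\theta_0$. By \labelcref{eq:deltaL} and Cauchy's estimate, each order in $\hbar$ is $O(c\,\Lambda^{\delta-1})$ for every $\delta>0$. The same holds for $C-C^0$ on the external legs, at bounded momenta. This proves \labelcref{eq:LocalLimit}.

\begin{thebibliography}{99}

\bibitem{Wetterich} C.~Wetterich, Phys.\ Lett.\ B \textbf{301}, 90 (1993).

\bibitem{Braun} J.~Braun \textit{et al.}, \textit{Renormalised spectral flows}, arXiv:2206.10232.

\bibitem{Symanzik} K.~Symanzik, Commun.\ Math.\ Phys.\ \textbf{18}, 227 (1970).

\bibitem{Horak} J.~Horak, F.~Ihssen, J.~M.~Pawlowski, J.~Wessely and N.~Wink, \textit{Scalar spectral functions from the spectral fRG}, arXiv:2303.16719.

\bibitem{Kockler} K.~Kockler, J.~M.~Pawlowski, F.~R.~Sattler, R.~Schulz and J.~Wessely, \textit{Multi-scattering processes and spectral properties of low-energy QCD}, arXiv:2608.18853.

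\bibitem{Fehre} J.~Fehre, D.~F.~Litim, J.~M.~Pawlowski and M.~Reichert, Phys.\ Rev.\ Lett.\ \textbf{130}, 081501 (2023).

\bibitem{Kher} V.~Kher, B.~King, D.~F.~Litim and M.~Reichert, \textit{Matter spectral functions from quantum gravity}, arXiv:2507.17862.

\bibitem{Assant} G.~Assant, D.~F.~Litim and M.~Reichert, \textit{Spectral functions of Lorentzian quantum gravity}, arXiv:2606.19321.

\bibitem{Floerchinger26} S.~Floerchinger, \textit{Second order and secondary functional renormalization group flow equations}, arXiv:2611.18025.

\bibitem{Floerchinger11} S.~Floerchinger, \textit{Analytic continuation of functional renormalization group equations}, arXiv:1112.4374.

\bibitem{Roth} J.~V.~Roth and L.~von Smekal, \textit{Critical dynamics in a real-time formulation of the functional renormalization group}, arXiv:2303.11817, Section~2.1.

\bibitem{SSV} R.~L.~Schilling, R.~Song and Z.~Vondra\v{c}ek, \textit{Bernstein Functions}, 2nd ed.\ (De Gruyter, Berlin, 2012).

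\bibitem{BurnsKrantz} D.~M.~Burns and S.~G.~Krantz, J.\ Amer.\ Math.\ Soc.\ \textbf{7}, 661 (1994).

\bibitem{Kwasnicki} M.~Kwa\'snicki and J.~Mucha, \textit{Extension technique for complete Bernstein functions of the Laplace operator}, arXiv:1707.02475.

\bibitem{Heemskerk} I.~Heemskerk and J.~Polchinski, JHEP \textbf{06}, 031 (2011).

\bibitem{Sathiapalan} B.~Sathiapalan and H.~Sonoda, \textit{A holographic form for Wilson's RG}, arXiv:1706.03371.

\bibitem{FILS} J.~Fr\"ohlich, R.~Israel, E.~H.~Lieb and B.~Simon, Commun.\ Math.\ Phys.\ \textbf{62}, 1 (1978).

\bibitem{GlimmJaffe} J.~Glimm and A.~Jaffe, \textit{Quantum Physics: A Functional Integral Point of View}, 2nd ed.\ (Springer, New York, 1987).

\bibitem{Polchinski} J.~Polchinski, Nucl.\ Phys.\ B \textbf{231}, 269 (1984).

\bibitem{KKS} G.~Keller, C.~Kopper and C.~Schophaus, Helv.\ Phys.\ Acta \textbf{65}, 32 (1992).

\bibitem{Mueller} V.~F.~M\"uller, \textit{Perturbative renormalization by flow equations}, arXiv:hep-th/0208211, Chapter~2.

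\end{thebibliography}

\end{document}
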